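\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\lk{\mathrm{lk}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\B}{{\mathbb B}}

\title{Nearly Minimal Balanced Triangulations of All Products of Two Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $1\le i\le j$ we construct a balanced triangulation of $\Sp^i\times\Sp^j$ with at most $8d\log_2(4i+4)$ vertices, where $d=i+j+1$. At least $3d$ vertices are needed, so this determines the minimum up to a factor $O(\log(i+1))$. The classical product triangulation has $4(i+1)(j+1)$ vertices, which is quadratic in $d$ when $i$ and $j$ are comparable. The colors in our construction are the edges of a tree, and the product triangulation is the case where the tree is a path.
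\end{abstract}

\section{Introduction}

How many more vertices does a triangulation of a product of spheres need if it is required to be balanced? Let $1\le i\le j$ and $d=i+j+1$. Without the coloring condition, the minimum number of vertices of $\Sp^i\times \Sp^j$ is linear in $d$. Brehm and K\"uhnel \cite{BK} proved that a combinatorial triangulation has at least $i+2j+4$ vertices, and Klee and Novik \cite{KN1} found one with $2d+2$ vertices for every $i$ and $j$. For $i=1$ the exact minimum is known, see \cite{K,BD,CSS}.

In the balanced setting, comparable results are available for $i\le 2$. Klee and Novik \cite{KN2} constructed balanced triangulations of $\Sp^1\times\Sp^{d-2}$ with $3d$ vertices for odd $d$ and $3d+2$ vertices for even $d$, and Zheng \cite{Z} completed the proof that these numbers are optimal. Wang and Zheng \cite{WZ} then constructed a balanced triangulation of $\Sp^2\times \Sp^{d-3}$ with $4d$ vertices. For general $i$ and $j$, the smallest earlier example that we know is the \emph{product triangulation}: give each sphere two cells in every dimension, and take the barycentric subdivision of the product. It has $4(i+1)(j+1)$ vertices. For $\Sp^i\times\Sp^i$ this leaves the minimum anywhere between $3d$ and $(d+1)^2$.

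We close this gap up to a logarithm. Our main result, Theorem \ref{thm main}, states that \emph{every $\Sp^i\times\Sp^j$ has a balanced triangulation with at most $8d\log_2(4i+4)$ vertices}. Thus for products of two spheres, balancedness costs at most a factor $O(\log(i+1))$. We do not find the exact minimum, and we do not know whether the logarithm is necessary.

The idea is the following. A facet of the product triangulation is a maximal chain of cells, which we view as a labeling of the edges of a path of length $d$. The number of possible labels of an edge grows with the number of edges on its smaller side, so a path is wasteful. We replace it with a binary tree. The work lies in finding a rule for the three labels at a branching node that still produces a manifold. Our rule is built from the standard cellular diagonal of a sphere with two cells in each dimension. Its description by alternating words is inspired by the use of sign changes in \cite{KN1}. We also borrow from \cite{KN1} the strategy of recognizing a sphere product as a hypersurface in a sphere.

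Section 2 collects the topological tools. In Section 3 we define the complexes and describe their faces. In Section 4 we show that they are combinatorial manifolds (Theorem \ref{thm links}). In Section 5 we identify these manifolds and count their vertices.

\section{Preliminaries}

All simplicial complexes are finite. We write $\lk_\Delta\sigma$ for the link of a face $\sigma$, $\Delta[W]$ for the subcomplex induced on a vertex set $W$, and $\Delta*\Gamma$ for the join. A $(d-1)$-dimensional complex is \textit{balanced} if its vertices can be colored with $d$ colors so that adjacent vertices get different colors. A \textit{triangulation} of a space is a complex whose geometric realization is homeomorphic to it.

By a \textit{sphere} or a \textit{ball} we mean a complex that is PL homeomorphic to the boundary of a simplex or to a simplex; the complex $\{\emptyset\}$ is the $(-1)$-sphere. A \textit{combinatorial $n$-manifold} is a complex whose vertex links are $(n-1)$-spheres. Joins of spheres and links in spheres are spheres. Removing from a sphere all faces that contain a given nonempty face leaves a ball, and two balls that intersect exactly in their common boundary form a sphere. For these facts, and for collapses and regular neighborhoods, see \cite{RS}.

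A cone $v*L$ collapses onto $v*L'$ for every subcomplex $L'$ of $L$. We will use two consequences. First, deleting a vertex whose link is a cone is a collapse. Second, if $L_1\cap L_2$ is collapsible, then so is $(v_1*L_1)\cup(v_2*L_2)$, where $v_1,v_2$ are two new vertices.

\begin{lemma}\label{lem: two balls}
Let $K$ be a combinatorial manifold of positive dimension with vertex set $W\sqcup W'$. If $K[W]$ and $K[W']$ are collapsible, then $K$ is a sphere.
\end{lemma}
\begin{proof}
The derived neighborhoods of $K[W]$ and $K[W']$ cover $K$ and meet in their common boundary. They are regular neighborhoods of collapsible complexes, and hence balls.
\end{proof}

We need two facts from \cite[Section 10]{Bj}. A finite union of subcomplexes is contractible if the intersection of every nonempty subfamily is contractible. \textit{Quillen's fiber lemma} says that an order-preserving map $t:Q\to P$ of finite posets is a homotopy equivalence of order complexes if $t^{-1}(P_{\le y})$ is contractible for all $y\in P$.

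The last lemma is a standard recognition result. A theorem of Kreck of this kind is used in \cite{KN1}. We include a proof of the case that we need.

\begin{lemma}\label{lem: hypersurface}
Let $2\le i\le j$ and $d=i+j+1\ge 6$. Let $\Delta$ be a combinatorial $(d-1)$-manifold that is a subcomplex of a $d$-sphere. If $\Delta$ is homotopy equivalent to $\Sp^i\times\Sp^j$, then it triangulates $\Sp^i\times\Sp^j$.
\end{lemma}
\begin{proof}
A combinatorial submanifold of codimension one is topologically locally flat \cite{Br}. Hence $\Delta$ divides the sphere into two compact topological manifolds $N_1,N_2$ with boundary $\Delta$. Both are simply connected by van Kampen's theorem. By the Mayer--Vietoris sequence and Alexander duality, one of them, say $N_1$, has the integral homology of $\Sp^i$.

Since $d>2i$, the Hurewicz theorem and general position give a PL embedded $i$-sphere in the interior of $N_1$ that generates $H_i(N_1)$. PL spheres of codimension at least three in a sphere are unknotted \cite{Ze}, so it has a regular neighborhood $U\cong \Sp^i\times\B^{j+1}$. The cobordism $N_1\setminus\operatorname{int}U$ and its two ends are simply connected, and its homology relative to $\partial U$ vanishes by excision. It is therefore a simply connected topological $h$-cobordism of dimension at least six, and such a cobordism is a product \cite{KS}. Thus $\Delta$ is homeomorphic to $\partial U$.
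\end{proof}

\section{The Construction}

In this section we associate a balanced complex $\Delta(T)$ with a tree $T$, and we give a recursive description of its faces in Lemma \ref{lem: types}. Fix $i,j\ge1$ and let $d=i+j+1$.

A \textit{word} is a nonempty string in which the letters $+$ and $-$ alternate. Its \textit{rank} $|x|$ is its length minus one. There are two words of each rank, and they differ both in the first and in the last letter. Let $C_i$ be the set of words of rank at most $i$, where $x<y$ if and only if $|x|<|y|$. If a word has upper covers in $C_i$, then it has two: passing to one of them changes the first letter and keeps the last, and passing to the other changes the last letter and keeps the first. The same is true for lower covers.

The poset $C_i$ is the face poset of the regular cell structure on $\Sp^i$ with two cells in each dimension. So the order complex of
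\[P=C_i\times C_j\]
is the product triangulation of $\Sp^i\times\Sp^j$. We write $x=(x_1,x_2)$ for an element of $P$, and $|x|=|x_1|+|x_2|$ for its rank.

Let $T$ be a plane tree with $d$ edges, rooted at a leaf, in which all nodes have degree at most three. Nodes of degree three are \textit{forks}. We call $T$ \textit{sparse} if all neighbors of forks have degree two. For an edge $e$, let $\rho(e)$ be the number of edges that $e$ separates from the root. A \textit{label} of $e$ is an element of $P$ of rank $\rho(e)$.

Place arbitrary elements $u,v,w\in P$ on the left child edge, the right child edge and the parent edge of a fork. Any two of these edges form a \textit{corner}. For $k\in\{1,2\}$, at the three corners we compare, respectively,
\begin{itemize}
\item the first letter of $w_k$ with the first letter of $u_k$,
\item the last letter of $u_k$ with the first letter of $v_k$,
\item the last letter of $v_k$ with the last letter of $w_k$.
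\end{itemize}
A disagreement is a \textit{clash} in coordinate $k$. Two entries have a \textit{double clash} if they clash in both coordinates. The \textit{slack} in coordinate $k$ is
\begin{equation}\label{eq: slack}
s_k=|w_k|-|u_k|-|v_k|.
\end{equation}
The triple is \textit{compatible} if, for each $k$, there are at most $s_k$ clashes in coordinate $k$. It is \textit{admissible} if it is compatible and has no double clash.

\begin{definition}\label{def}
Let $T$ be sparse. The vertices of $\Delta(T)$ are the pairs consisting of an edge of $T$ and a label of that edge. The facets are the labelings of all edges of $T$ such that
\begin{enumerate}
\item the two labels at each node of degree two are comparable in $P$, and
\item the three labels at each fork form an admissible triple.
\end{enumerate}
\end{definition}

Coloring each vertex by its edge shows that $\Delta(T)$ is balanced. We identify faces with partial labelings, and we denote a vertex by its label when the edge is understood. If $T$ is a path, then $\Delta(T)$ is the order complex of $P$.

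It will be essential that the definition can be read in any direction. For a directed edge $e$, its \textit{branch} $T_e$ consists of $e$ and all edges behind its tail. If $e$ points away from the root, we use on $e$ the \emph{reversed} order of $P$, in which the coordinates of $x$ have ranks $i-|x_1|$ and $j-|x_2|$. Letters and clashes are unaffected. \emph{From now on, order and rank on a directed edge are always taken in this sense.} The labels of $e$ then have rank $\rho(e):=|T_e|-1$, where $|T_e|$ counts edges, and labels increase when we pass through a node of degree two.

At a fork we may choose any edge as the \textit{output} $e$, directed away from the fork. The other two edges are the \textit{inputs} $A,B$, directed toward the fork. Then $\rho(e)=\rho(A)+\rho(B)+2$. Formula \eqref{eq: slack}, with $w$ on the output and $u,v$ on the inputs, gives the same slack for all three choices. Indeed, with all three edges directed toward the fork, $s_1$ is $i$ minus the sum of the ranks of the first coordinates, and similarly for $s_2$.

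The end letters of a word differ exactly when its length is even. Going around a fork, we see that
\begin{equation}\label{eq: parity}
\text{the number of clashes in coordinate $k$ is congruent to $s_k$ modulo $2$.}
\end{equation}
In particular, any one corner may be ignored when testing compatibility.

To represent the absence of a constraint, we adjoin to $P$ a minimum $\hat0$ of rank $-1$, which has no clashes. A triple with $\hat 0$ on one or both inputs is called compatible if these entries can be replaced by elements of rank $0$ so that a compatible triple results.

\begin{lemma}\label{lem: product}
Consider a fork with $u,v\in P\cup\{\hat0\}$ on the inputs $A,B$ and $w\in P$ on the output.
\begin{enumerate}
\item Lowering $u$ or $v$, or raising $w$, preserves compatibility.
\item If some output is compatible with $u,v$, then there is an element $uv$ such that $(u,v,w)$ is compatible if and only if $w\ge uv$. We set $\hat0\hat0=\hat0$; in all other cases $uv\in P$. The element $uv$ has no clash with $u$ or $v$, and $|uv|\le|u|+|v|+2$, with equality if and only if $u$ and $v$ have a double clash.
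\item For an integer point $\pi\in[0,|w_1|]\times[0,|w_2|]$, let $x_\pi$ on $A$ and $z_\pi$ on $B$ be the elements that have no clash with $w$ and whose coordinates have ranks $\pi_k$ and $|w_k|-\pi_k$, respectively. Then
\[R_w(u,v):=\{\pi: u\le x_\pi,\ v\le z_\pi\}\]
is a product of two intervals, and it is nonempty if and only if $(u,v,w)$ is compatible.
\end{enumerate}
\end{lemma}
\begin{proof}
Moving an entry by one cover relation as in part 1 increases one slack by one, and changes the number of clashes in that coordinate by one. This proves part 1.

Suppose that $u,v\in P$. Let $a_k,b_k,c_k\in\{0,1\}$ count the clashes in coordinate $k$ between $u$ and $w$, between $v$ and $w$, and between $u$ and $v$. Compatibility means that $|w_k|\ge |u_k|+|v_k|+c_k+b_k$ for both $k$. This says that $w_k$ is at least the word of rank $|u_k|+|v_k|+c_k$ that does not clash with $v_k$. By \eqref{eq: parity}, that word does not clash with $u_k$ either. This proves part 2. The set in part 3 is given by
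\begin{equation}\label{eq: box}
|u_k|+a_k\le \pi_k\le |w_k|-|v_k|-b_k\qquad(k=1,2).
\end{equation}
It is nonempty if and only if $a_k+b_k\le s_k$ for both $k$, as required.

It remains to treat $\hat0$. In part 3, replace it with the element of rank $0$ that has no clash with $w$; this choice gives the largest box. In particular $(\hat0,\hat0,w)$ is always compatible. In part 2, if just one input is $\hat 0$, replace it with the element of rank $0$ that has no clash with the other input; this choice gives the smallest product.
\end{proof}

We say that $uv$ is \textit{defined} when part 2 applies. It is obtained by concatenating words and merging equal adjacent letters, so toward the root it is the Demazure product of the infinite dihedral group in each coordinate.

\begin{lemma}\label{lem: extension}
Let $(u,v,w)$ be compatible, with $|u|\le\rho(A)$, $|v|\le\rho(B)$ and $|w|\ge\rho(e)$. Call an entry \emph{full} if equality holds for it. If no two full entries have a double clash, then there is an admissible triple of labels $u'\ge u$, $v'\ge v$, $w'\le w$.
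\end{lemma}
\begin{proof}
Direct all three edges toward the fork. The task is then to raise the three entries until they are full. Since $T$ is sparse, an entry of rank $0$ is not full, so we may first replace any $\hat0$ with an element of rank $0$. The total slack $s_1+s_2$ is $2$ plus the number of raising steps still needed. It suffices to raise a non-full entry $y$ by one step while keeping the hypotheses. Note that a coordinate with positive slack can always be raised, and that we can choose at which of the two corners of $y$ its letter changes.

Suppose that $y$ is involved in a clash. Raise $y$ so as to remove one such clash, choosing a corner where $y$ has a double clash with a full entry if there is one. The triple stays compatible, and no clash is created. If $y$ had double clashes with two full entries, then the total slack was at least $4$, so $y$ is still not full. Hence the hypotheses persist.

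Suppose that $y$ is involved in no clash. Then there are at most two clashes, while the total slack is at least $3$. By \eqref{eq: parity}, in some coordinate the slack exceeds the number of clashes by at least $2$. Raise $y$ in that coordinate. The triple stays compatible, and $y$ now has just one clash.
\end{proof}

A partial labeling $\tau$ of a branch $T_e$ is \textit{extendable} if it extends to a labeling of $T_e$ that satisfies Definition \ref{def} at all nodes other than the head of $e$. Its \textit{type} $t(\tau)\in P\cup\{\hat0\}$ is defined recursively. If $\tau$ labels $e$, then $t(\tau)$ is that label. Otherwise,
\[
t(\tau)=\begin{cases}
\hat0 & \text{if the tail of $e$ is a leaf,}\\
t(\tau_{e'}) & \text{if the tail of $e$ has degree two, with incoming edge $e'$,}\\
t(\tau_A)\,t(\tau_B) & \text{if the tail of $e$ is a fork, with inputs $A,B$.}
\end{cases}
\]
Here $\tau_f$ denotes the restriction of $\tau$ to $T_f$.

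\begin{lemma}\label{lem: types}
Let $\tau$ be a partial labeling of $T_e$ that does not label $e$.
\begin{enumerate}
\item Suppose that the tail of $e$ is a fork. Then $\tau$ is extendable if and only if $\tau_A$ and $\tau_B$ are extendable, $t(\tau_A)t(\tau_B)$ is defined, and $\tau$ does not put labels with a double clash on $A$ and $B$.
\item Suppose that $\tau$ is extendable. Then $t(\tau)$ is defined and $|t(\tau)|<\rho(e)$. For a label $g$ of $e$, the labeling $\tau\cup\{g\}$ is extendable if and only if $t(\tau)\le g$ and, in case the tail of $e$ is a fork, $g$ has no double clash with a label that $\tau$ puts on $A$ or $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|T_e|$. The case of a leaf is trivial.

Let the tail be a fork. We may assume that $\tau_A$ and $\tau_B$ are extendable, with types $u$ and $v$. The tail of $A$ is not a fork. By induction, the labels that $A$ receives in extensions of $\tau_A$ are therefore exactly the labels $u'\ge u$, and $u$ is full if and only if $\tau$ labels $A$. The same holds for $B$. Lemmas \ref{lem: product} and \ref{lem: extension} now show that $\tau\cup\{g\}$ is extendable if and only if $(u,v,g)$ is compatible and no two of its full entries have a double clash. This gives the criterion in part 2 and the necessity in part 1. For sufficiency, apply Lemma \ref{lem: extension} to an element $w\ge uv$ of rank $d-1$, which is not full. Finally, $|uv|\le\rho(e)$, and equality would require labels with a double clash on $A$ and $B$.

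Let the tail have degree two. Then $\tau\cup\{g\}$ is extendable if and only if $\tau_{e'}$ has an extension in which the label of $e'$ lies below $g$. If $\tau$ labels $e'$, or if the tail of $e'$ is not a fork, part 2 follows at once by induction. In the remaining case, the rank bound and the necessity of $t(\tau)\le g$ follow by induction. For sufficiency, apply Lemma \ref{lem: extension} at the tail of $e'$ with $w=g$, which is not full there.
\end{proof}

It follows by induction that the empty labeling of every branch is extendable, of type $\hat0$. In particular, $\Delta(T)$ has facets. It also follows that $t(\tau)\le t(\tau')$ whenever $\tau\subseteq\tau'$ are extendable.

\section{The Links}

The aim of this section is to prove that all links of nonempty faces of $\Delta(T)$ are spheres.

We use the following notation relative to a fixed face $\sigma$, which may be empty. Let $e$ be a directed edge not labeled by $\sigma$. For a partial labeling $\tau$ of those edges of $T_e$ that $\sigma$ leaves unlabeled, we abbreviate $t(\tau\cup\sigma_e)$ to $t(\tau)$. For $y\in P$, set
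\[X_e(y):=\{\tau:\ \tau\cup\sigma_e\text{ is extendable and } t(\tau)\le y\}.\]
This is a simplicial complex. It contains the empty face if and only if $t(\emptyset)\le y$.

\begin{lemma}\label{lem: collapsible}
Let $h$ be a label of $e$ with $h\ge t(\emptyset)$. If the tail of $e$ is a fork, assume that $\sigma$ labels neither input. Then $X_e(h)$ is collapsible.
\end{lemma}
\begin{proof}
If the tail is not a fork, then $X_e(h)$ is a cone with apex $h$ by Lemma \ref{lem: types}. Otherwise, call a label of $A$ or $B$ \emph{wrong} if it has a double clash with $h$. The faces without wrong vertices form a cone with apex $h$. We show that the wrong vertices can be deleted by collapses.

Let $u$ be a wrong vertex of $X_e(h)$, say on $A$. Apply Lemma \ref{lem: product}(2) with $B$ as the output. It shows that the entries on the input $B$ that are compatible with $u$ and $h$ are those below a single element $y$. Moreover, $y$ has no clash with $u$ or $h$, and $|y|=|h|-|u|-2=\rho(B)$. Thus $y$ is a label of $B$ and is not wrong. By Lemma \ref{lem: types}, $y$ can be added to every face of $X_e(h)$ that contains $u$. So the link of $u$ is a cone with apex $y$, and this remains true after other wrong vertices have been deleted.
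\end{proof}

The next lemma explains why double clashes are forbidden.

\begin{lemma}\label{lem: connected sum}
Take $\sigma=\emptyset$, and consider a fork with inputs $A,B$ and output $e$. Assume that $X_A(x)$ and $X_B(z)$ are spheres whenever $|x|=\rho(A)+1$ and $|z|=\rho(B)+1$. Then for every label $g$ of $e$, the complex $D$ of partial labelings $\tau$ of $T_A\cup T_B$ for which $\tau\cup\{g\}$ is extendable is a sphere.
\end{lemma}
\begin{proof}
Use Lemma \ref{lem: product}(3) with $w=g$. The points $\pi$ with $\pi_1+\pi_2=\rho(A)+1$ are indexed by $a=\pi_1$, which ranges over a nonempty interval. Write $x^a,z^a$ for the corresponding elements, and let
\[\Sigma_a=X_A(x^a)*X_B(z^a).\]
This is a sphere whose facets label all of $T_A\cup T_B$. The meets $m^a=x^a\wedge x^{a+1}$ and $n^a=z^a\wedge z^{a+1}$ are labels of $A$ and $B$. By Lemma \ref{lem: types},
\[\Sigma_a\cap\Sigma_{a+1}=X_A(m^a)*X_B(n^a)\]
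is the closed star of the edge $\{m^a,n^a\}$ in both spheres. Since the sets $R_g(u,v)$ are boxes, the indices of the spheres that contain a given face form an interval. Hence removing from $\bigcup_a\Sigma_a$ all faces that contain one of the edges $\{m^a,n^a\}$ produces an iterated connected sum of the $\Sigma_a$, which is a sphere.

To see that this sphere is $D$, we compare facets. We must check that labels $u,v$ of $A,B$ form an admissible triple with $g$ if and only if $u<x^a$ and $v<z^a$ for some $a$, and $(u,v)$ is none of the pairs $(m^b,n^b)$.

The triple $(x^a,z^a,g)$ has zero slack and no clashes. If $u<x^a$ and $v<z^a$, then $(u,v,g)$ is compatible, and each of the two lowering steps changes a letter in one coordinate at one corner. A double clash arises exactly when the two steps are in different coordinates and both at the corner between $A$ and $B$. This describes precisely the pairs $(m^b,n^b)$.

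Conversely, let $(u,v,g)$ be admissible. If one slack is $2$, raise both $u$ and $v$ in that coordinate, choosing the words that do not clash with $g$. If both slacks are $1$, there is one clash in each coordinate, and the two clashes are at different corners. We can then raise $u$ in one coordinate and $v$ in the other so that no clash with $g$ remains. In both cases we reach a pair $(x^a,z^a)$.
\end{proof}

\begin{theorem}\label{thm links}
For every sparse tree $T$ with $d$ edges, $\Delta(T)$ is a combinatorial $(d-1)$-manifold.
\end{theorem}
\begin{proof}
Let $\sigma$ be a nonempty face, let $S$ be the set of edges that it leaves unlabeled, and let $K=\lk_{\Delta(T)}\sigma$. We prove that $K$ is a sphere by induction, first on the number of forks of $T$ and then on $|S|$. The case $S=\emptyset$ is trivial. If $S$ is disconnected, then $K$ is a join of links with fewer unlabeled edges. So assume that $S$ is a nonempty subtree. By induction, $K$ is a combinatorial manifold.

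Suppose first that some fork meets both an edge of $S$ and a labeled edge $e$. Take $e$ as the output, and let $g$ be its label. Then $K$ is a link in the complex $D$ of Lemma \ref{lem: connected sum}, so it suffices to verify the hypothesis of that lemma. Given $x$, replace the part of $T$ outside $T_A$ with a path of the same number of edges, moving the root to the far end of the path if necessary. Label the path by a saturated chain that starts at $x$. The new tree is sparse and has fewer forks, and by Lemma \ref{lem: types} the link of this face is $X_A(x)$. So $X_A(x)$ is a sphere, and likewise so is $X_B(z)$.

From now on, every fork that meets $S$ has all its edges in $S$. Then some node of degree two meets an edge $c\in S$ and an edge with a label $G$. Direct $c$ toward this node, and the labeled edge away from it. By Lemma \ref{lem: types}, $K=X_c(G)$, and the vertices of color $c$ in $K$ are the lower covers of $G$ that lie above $t_0:=t(\emptyset)$. Since $|t_0|\le|G|-2$, there are at least two of them. If there are exactly two, then $K$ is the suspension of the link of either one, and we are done. This covers the case $|t_0|=|G|-2$, and in particular the cases where the tail of $c$ is a leaf or meets a labeled edge.

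Assume that there are at least three. Then $G$ has four lower covers in $P$: two, called $g_1,g_1'$, that lower the first coordinate, and two, called $g_2,g_2'$, that lower the second. We can name them so that $g_1$ and $g_2$ are vertices of $K$, and so that one of $g_1,g_2$ changes a first letter of $G$ while the other changes a last letter. Put
\[h=g_1\wedge g_2,\qquad h'=g_1'\wedge g_2',\qquad L_k=\lk_K g_k,\qquad J=L_1\cap L_2.\]
We have $t_0\le h$, while $t_0\le h'$ holds if and only if both $g_1'$ and $g_2'$ are vertices of $K$. Directly from the definition of $P$,
\begin{equation}\label{eq: h'}
y\le G,\quad |y|\le |G|-2,\quad y\not\le g_1,\quad y\not\le g_2\qquad\Longrightarrow\qquad y=h'.
\end{equation}
We will find a set $W$ of vertices of $K$, whose vertices of color $c$ are those other than $g_1,g_2$, such that
\begin{enumerate}
\item[(a)] every face that avoids $W$ and has no vertex of color $c$ lies in $L_1\cup L_2$;
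\item[(b)] $J$ avoids $W$ and is collapsible;
\item[(c)] $K[W]$ is collapsible.
\end{enumerate}
By (a) and (b), the subcomplex induced on the complement of $W$ is a union of two cones that meet in $J$, so it is collapsible. Lemma \ref{lem: two balls} will then finish the proof.

\medskip
\noindent\textit{Case 1: the tail of $c$ has degree two.} Let $c'\in S$ be the incoming edge, so that $h$ and $h'$ are labels of $c'$. Let $W$ consist of those of $g_1',h',g_2'$ that are vertices of $K$. By Lemma \ref{lem: types}, $h'$ is a vertex if and only if $t_0\le h'$. Thus $K[W]$ is a path on three vertices or a single vertex, which gives (c).

A face $\tau$ as in (a) cannot have type $h'$, because it would then contain the vertex $h'$ by the rank bound in Lemma \ref{lem: types}. So \eqref{eq: h'} gives $t(\tau)\le g_k$ for some $k$, and hence $\tau\in L_k$. Finally, $J=X_{c'}(h)$, so (b) follows from Lemma \ref{lem: collapsible}.

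\medskip
\noindent\textit{Case 2: the tail of $c$ is a fork.} Name its inputs so that $g_1$ and $g_2'$ change the letters of $G$ at the corner with $A$, while $g_2$ and $g_1'$ change them at the corner with $B$. Let $p=\rho(A)$ and $q=\rho(B)$, so that $|h|=|h'|=p+q+1$. We sort the labels of $A$ and $B$ by the set of coordinates in which they clash with $G$:
\[
\begin{array}{c|cccc}
 & \text{neutral} & h\text{-label} & h'\text{-label} & \text{bad}\\ \hline
\text{label of }A & \emptyset & \{1\} & \{2\} & \{1,2\}\\
\text{label of }B & \emptyset & \{2\} & \{1\} & \{1,2\}
\end{array}
\]
The $h$-labels are those that have no clash with $h$, or equivalently a double clash with $h'$. A label has a double clash with $g_1$ or $g_2$ if and only if it is bad or an $h'$-label. Both statements remain true with primed and unprimed symbols exchanged. By Lemma \ref{lem: types}, $J$ therefore consists of the faces of $X_c(h)$ whose labels on $A$ and $B$, if any, are neutral or $h$-labels.

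Let $W$ consist of those of $g_1',g_2'$ that are vertices of $K$, together with the $h'$-labels that are vertices of $X_c(h')$. Then $J$ avoids $W$.

To prove (a), suppose that $\tau$ violates it. As $K$ is a combinatorial manifold, $\tau$ lies in the links of at least two vertices of color $c$, and these must be $g_1'$ and $g_2'$. So $t(\tau)\le h'$, and $\tau$ contains no bad label and no $h$-label. It contains no $h'$-label either, since it avoids $W$. As $\tau\notin L_1\cup L_2$, Lemma \ref{lem: types} and \eqref{eq: h'} now force $t(\tau)=h'$. A product has no clash with its factors, so a label of $\tau$ on $A$ or $B$ would be an $h'$-label. Thus $\tau$ labels neither input. But then $|t(\tau)|\le (p-1)+(q-1)+2<|h'|$, a contradiction.

To prove (b), use Lemma \ref{lem: product}(3) with $w=h$. For $\tau\in J$, let $R(\tau)$ be the box determined by the types of $\tau$ on the two input branches. A label of $\tau$ on $A$ has at most one clash with $h$, and if $A$ is unlabeled, the type on $T_A$ has rank at most $p-1$. By \eqref{eq: box}, the lowest point of $R(\tau)$ thus has coordinate sum at most $p+1$. In the same way, the highest point has coordinate sum at least $|h|-(q+1)=p$. Consider the staircase
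\[Z=\{\pi\in\Z^2:\ \pi_1+\pi_2\in\{p,p+1\}\},\]
linearly ordered by $\pi_1-\pi_2$. Both coordinates are monotone along $Z$. Hence $R(\tau)\cap Z$ is a nonempty subinterval of $I:=R(\emptyset)\cap Z$.

For $\pi\in I$, let $J_\pi=\{\tau\in J:\pi\in R(\tau)\}$. Let $\ell_\pi=x_\pi$ if $\pi_1+\pi_2=p$, and $\ell_\pi=z_\pi$ otherwise. This is an $h$-label of $A$ or of $B$, respectively. By Lemma \ref{lem: types}, $J_\pi$ is a cone with apex $\ell_\pi$. (Adding $\ell_\pi$ cannot create a double clash between $A$ and $B$, since the product of the two labels would have rank $p+q+2>|h|$.) If $\pi'$ is next to $\pi$ in $I$, then $J_\pi\cap J_{\pi'}$ is also a cone with apex $\ell_\pi$, because $x_\pi\le x_{\pi'}$ in the first case and $z_\pi\le z_{\pi'}$ in the second. Now $J=\bigcup_{\pi\in I}J_\pi$, and each $J_\pi$ meets the union of the later pieces exactly in its intersection with the next piece. Collapsing the pieces onto these intersections in order, we are left with the last cone. So $J$ is collapsible.

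For (c), if $t_0\not\le h'$, then $W$ is a single vertex. Otherwise define $I'$ and $\ell'_\pi$ as above, with $h'$ in place of $h$. By \eqref{eq: box}, the $h'$-labels in $W$ are exactly the $\ell'_\pi$ with $\pi\in I'$, and two of them span an edge of $X_c(h')$ if and only if they are consecutive. They span no further edges in $K$. Indeed, if $u$ and $v$ are $h'$-labels and $(u,v,G)$ is compatible, then replacing $G$ with $h'$ lowers each slack by one and removes one clash in each coordinate, so $(u,v,h')$ is compatible. The $h'$-labels in $W$ thus induce a path. By Lemma \ref{lem: types}, every face of this path is joined to both $g_1'$ and $g_2'$. Hence $K[W]$ is the suspension of a path, which is collapsible.
\end{proof}

\section{The Triangulation of $\Sp^i\times\Sp^j$}

It remains to identify the manifold $\Delta(T)$ and to choose a good tree.

\begin{lemma}\label{lem: homotopy}
For every sparse tree $T$ with $d$ edges, $\Delta(T)$ is homotopy equivalent to $\Sp^i\times\Sp^j$.
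\end{lemma}
\begin{proof}
Take $\sigma=\emptyset$ and direct all edges toward the root. We claim that $X_e(y)$ is contractible whenever $y\in P$ and $|y|\le\rho(e)$. For $|y|=\rho(e)$ this is Lemma \ref{lem: collapsible}. For $|y|<\rho(e)$ we use induction on $|T_e|$.

If the tail of $e$ has degree two, then $X_e(y)=X_{e'}(y)$. Suppose that it is a fork. Labels of $A$ and $B$ with a double clash cannot have a product below $y$. So Lemmas \ref{lem: product}(3) and \ref{lem: types}(1), with $w=y$, give
\[X_e(y)=\bigcup_\pi X_A(x_\pi)*X_B(z_\pi).\]
The intersection of any nonempty family of these pieces is $X_A(x_\alpha)*X_B(z_\beta)$, where $\alpha$ and $\beta$ are the coordinatewise minimum and maximum of the points involved. We have
\[|x_\alpha|+|z_\beta|\le|y|\le\rho(A)+\rho(B)+1.\]
By induction, at least one factor of the join is contractible, and hence so is the join. This proves the claim.

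For the edge $e$ at the root, the type is an order-preserving map from the nonempty faces of $\Delta(T)$ to $P$. Since $\rho(e)=d-1$, the claim shows that all its fibers $X_e(y)$ are contractible. The result follows from Quillen's fiber lemma.
\end{proof}

\begin{lemma}\label{lem: homeomorphism}
If $2\le i\le j$ and $d\ge6$, then $\Delta(T)$ triangulates $\Sp^i\times\Sp^j$ for every sparse tree $T$ with $d$ edges.
\end{lemma}
\begin{proof}
Attach a path of two edges to the root of $T$, and root the resulting sparse tree $T'$ at the new leaf. Form $\Delta(T')$ with the parameters $i+1$ and $j+1$. Fix a label $G$ of the new root edge. Every facet of $\Delta(T)$ extends to a facet of $\Delta(T')$ containing $G$, because every element of $C_i\times C_j$ lies below $G$. So $\Delta(T)$ is a subcomplex of the link of $G$, which is a $d$-sphere by Theorem \ref{thm links}. Now apply Lemmas \ref{lem: hypersurface} and \ref{lem: homotopy}.
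\end{proof}

We define a sparse tree $T(n)$ with $n\ge2$ edges as follows. For $n\le5$ it is a path. For $n\ge6$ it consists of a path of two edges from the root to a fork, at which $T(\lfloor n/2\rfloor-1)$ and $T(\lceil n/2\rceil-1)$ are attached by their roots.

\begin{lemma}\label{lem: count}
The complex $\Delta(T(d))$ has at most $8d\log_2(4i+4)$ vertices.
\end{lemma}
\begin{proof}
Let $m=i+1$ and direct all edges toward the root. A label of $e$ is determined by the rank of its first coordinate and two signs, so $e$ has at most $4\min(|T_e|,m)$ labels. Let $f(n)$ be the sum of $\min(|T_e|,m)$ over the edges of $T(n)$. For $n\ge6$,
\begin{equation}\label{eq: recursion}
f(n)\le 2\min(n,m)+f(\lfloor n/2\rfloor-1)+f(\lceil n/2\rceil-1).
\end{equation}
For $2\le n\le5$ we have $f(n)\le\binom{n+1}{2}\le 2n\log_2n$, and \eqref{eq: recursion} extends the bound $f(n)\le2n\log_2n$ to all $n\ge2$. We claim that
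\[f(n)\le 2n\log_2(4m)-2m\qquad\text{for all } n\ge m.\]
For $n\le 2m+1$ this follows from the previous bound, since $\xi\log_2(4/\xi)\ge1$ for $\xi=n/m\in[1,3]$. For $n\ge2m+2$ both subtrees have at least $m$ edges, and the claim follows from \eqref{eq: recursion} by induction. Taking $n=d$ gives $4f(d)\le 8d\log_2(4m)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm main}
Let $1\le i\le j$ and $d=i+j+1$. The minimum number $b(i,j)$ of vertices in a balanced triangulation of $\Sp^i\times\Sp^j$ satisfies
\[3d\ \le\ b(i,j)\ \le\ 8d\log_2(4i+4).\]
The upper bound is realized by a combinatorial manifold with a free color-preserving action of $\Z/2\Z\times\Z/2\Z$.
\end{theorem}
\begin{proof}
The lower bound is well known, see \cite{Z}: every color has at least two vertices, and a color with exactly two would make $\Sp^i\times\Sp^j$ a suspension.

For $i\ge3$, the upper bound follows from Theorem \ref{thm links} and Lemmas \ref{lem: homeomorphism} and \ref{lem: count}. For $i\le2$, take $T$ to be a path; the product triangulation has $4(i+1)(j+1)\le12d$ vertices. Exchanging $+$ and $-$ in the first or in the second coordinate of all labels preserves Definition \ref{def}. The resulting action preserves colors and is free on vertices, so it is free on the geometric realization.
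\end{proof}

\begin{remark}
Given two balanced complexes, order the vertices of each face by color. The staircase triangulation of their product is then balanced, the color of a pair of vertices being the sum of their colors. Grouping the factors in pairs, we see that for fixed $r$ every $(d-1)$-dimensional product of $r$ spheres has a balanced triangulation with $O((d\log d)^{\lceil r/2\rceil})$ vertices. The product triangulation gives $O(d^r)$.
\end{remark}

\end{document}
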